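\documentclass[preprint,3p,number]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\plus{\boxplus}
\newcommand\lra{\longrightarrow}
\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\inlr{\mathit{inlr}}
\newcommand\pack{\mathit{pack}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\two{\mathbf 2}
\newcommand\at{\mathbin{@}}
\newcommand\vpair{\mathrm{pair}}
\newcommand\vfun{\mathrm{fun}}
\newcommand\cB{\mathsf B}
\newcommand\cE{\mathsf E}
\newcommand\cK{\mathsf K}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\size{\mathrm{size}}

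\begin{document}
\begin{frontmatter}
\title{Commuting Cuts in Natural Deduction with the Connective Sup,
and the Length of their Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sup-calculus of D\'iaz-Caro and Dowek strongly
terminates when its interstitial rules and generalized elimination
rules may all commute, both with the eliminations below them and with
the introductions above them. We also determine the length of its
reductions. For proofs of size $n$ whose discharged hypotheses have
order at most $r$, the worst case is a tower of $r+2$ exponentials with
$\Theta(n)$ on top. This is one exponential more than in the simply
typed $\lambda$-calculus, and it is also the worst case for ordinary
intuitionistic natural deduction with permutative conversions. We then
isolate a subsystem that has a subformula property and whose
deterministic part is confluent. Finally, we show that termination
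extends to the second-order universal quantifier, but not to the
existential one.
\end{abstract}

\begin{keyword}
Proof-reduction \sep Commuting cuts \sep Lambda calculus \sep
Length of reductions
\MSC[2020] 03F05 \sep 03F20 \sep 03B40 \sep 68N18
\end{keyword}
\end{frontmatter}

\section{Introduction}

How many steps can it take to eliminate the cuts of a proof? When
implication is the only connective, the answer is a tower of
exponentials, whose exact height is known \cite{Beckmann}. With the
other connectives, an introduction may be separated from the
corresponding elimination by further rules. These rules must be moved
out of the way if irreducible proofs are to have the subformula
property, and moving them duplicates sub-proofs.

Such commuting cuts abound in the $\odot$-calculus of D\'iaz-Caro and
Dowek \cite{DD23}, a proof language with a non-deterministic connective
$\odot$, sums, and scalars, in which quantum programs can be written.
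Its strong termination is proved in \cite{DD23} for a system where only
the rules sum and prod are moved, in one fixed direction for each
connective. The proof gives no bound, and termination with commuting
cuts, although expected, is left there for future work.

In this paper, we allow every one of these rules to move in both
directions, and we find the exact height of the tower. Let $2_0(x)=x$
and $2_{k+1}(x)=2^{2_k(x)}$. Let $L(r,n)$ be the supremum of the lengths
of the reductions issued from proofs of size at most $n$, whose
discharged hypotheses have order at most $r$. Our main result
(Theorem~\ref{main}) is that, for all $r\geq 0$ and $n\geq 8r+16$,
\[
  2_{r+2}(\lfloor n/8\rfloor-r-2)\ \leq\ L(r,n)\ \leq\ 2_{r+2}(2n).
\]
The upper bound depends neither on the size of the propositions nor on
the nesting of $\wedge$, $\vee$, and $\odot$ in them. The lower bound
already holds for the rules of \cite{DD23}, so commuting cuts do not
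make the tower any higher. It also holds for the usual intuitionistic
natural deduction with permutative conversions.

We first discuss commuting cuts and earlier work
(Section~\ref{seccuts}). We then define the calculus, and assign to each
term a weight that decreases along reductions (Section~\ref{seclogic}).
Estimating this weight yields the main theorem
(Section~\ref{secquantifying}). Next, we prove the subformula property,
and show how to choose the commutations so as to keep confluence
(Section~\ref{secsub}). We end with second-order quantifiers
(Section~\ref{secsecond}).

\section{Commuting cuts}
\label{seccuts}

\subsection{Two directions}

In the proof $\delta_\vee(z,x.\lambda w.u,y.\lambda w.v)~s$, an
elimination of the disjunction stands between two abstractions and an
application. Following Prawitz \cite{Prawitz}, we may commute it with
the elimination, and get
$\delta_\vee(z,x.(\lambda w.u)~s,y.(\lambda w.v)~s)$. We may also commute
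it with the introductions, and get $(\lambda w.\delta_\vee(z,x.u,y.v))~s$.
The same two options exist when the obstacle is a sum
$(\lambda w.u)\plus(\lambda w.v)$.

With scalars, the direction matters. In the calculus of \cite{DD23},
recalled below, the proof
\begin{equation}
\label{clash}
  \delta^1_\wedge(\delta_\top(2.\star,\pair{1.\star}{1.\star}),x.1.\star)
\end{equation}
reduces to $1.\star$. If we first commute $\delta_\top$ with
$\delta^1_\wedge$, it reduces to $2.\star$. So the usual commuting cuts
destroy the confluence of the deterministic rules, and there is a choice
to be made. This is why we prove termination once for all the
commutations, and choose among them afterwards.

\subsection{Termination proofs and bounds}

Strong termination with the usual permutative conversions has many
proofs, for example \cite{Prawitz,PolSchwichtenberg,deGroote,JM}, and
\cite{TatsutaMints} at second order. For calculi with interstitial
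rules, the result of \cite{DD23} has been followed by termination
theorems for a linear calculus \cite{DD24}, for its second-order
extension \cite{DDIM}, and for a calculus with a third introduction rule
for disjunction \cite{DD25}. These theorems do not cover the commutation
of generalized eliminations, and do not bound the length of reductions.
Commuting such eliminations with introductions is proposed in
\cite{DD25}.

For the simply typed $\lambda$-calculus, Beckmann \cite{Beckmann},
improving on Schwichtenberg \cite{Schwichtenberg}, showed that the
longest reductions of terms of size $n$, whose subterms have types of
order at most $g$, have length $2_g(\Theta(n))$. The bound variables of
such terms have order at most $r=g-1$, so this is a tower of height
$r+1$. The subterms of the proofs in our lower bound also have types of
order at most $r+1$, and yet the height is $r+2$. We do not know of an
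earlier determination of this height in the presence of permutative
conversions.

Our method belongs to the tradition of monotone functionals, due to
Gandy \cite{Gandy}. It was applied to permutative conversions by van de
Pol and Schwichtenberg \cite{PolSchwichtenberg}, and, with polynomial
interpretations and polymorphism, by Czajka and Kop \cite{CzajkaKop}.
Keeping a number next to each functional is an idea of de Vrijer
\cite{deVrijer}. Our model is a weighted variant of Engeler's graph
model \cite{Engeler}, and deriving termination from an untyped model
goes back to Berger \cite{Berger} and to Coquand and Spiwack
\cite{CoquandSpiwack}. Lowering the order at the price of one
exponential is the classical way to bound cut elimination. What is
specific here is an interpretation that is linear in the branches of a
rule and at least quadratic in its major premise, which orients both
directions at once, and an estimate of it that loses no exponential.

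\section{Intuitionistic propositional logic with
\texorpdfstring{$\odot$}{sup} and commuting cuts}
\label{seclogic}

\subsection{Proof-terms}

Fix a non-empty set $\mathcal S$ of scalars, with two binary operations
$+$ and $\times$. The $\odot$-calculus of \cite{DD23} is the case where
$\mathcal S$ is a singleton, and its $\odot^{\mathcal S}$-calculus the
case where $\mathcal S$ is a field. Propositions and terms are given by
\begin{align*}
A ={}& P\mid\top\mid\bot\mid A\Rightarrow A\mid A\wedge A\mid A\vee A
       \mid A\odot A\\
t ={}& x\mid t\plus t\mid a\bullet t\\
 &\mid a.\star\mid\lambda x.t\mid\pair tt\mid[t,t]\mid\inl(t)\mid\inr(t)\\
 &\mid\delta_\top(t,t)\mid\delta_\bot(t)\mid t~t
  \mid\delta^i_\wedge(t,x.t)\mid\delta^i_\odot(t,x.t)
  \mid\delta_\vee(t,x.t,x.t)\mid\delta_\odot(t,x.t,x.t)
\end{align*}
where $P$ is a propositional constant, $a\in\mathcal S$, and
$i\in\{1,2\}$. The terms on the second line of their grammar are the
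\emph{introductions}, and those on the third are the
\emph{eliminations}. The first argument of an elimination is its
\emph{major premise}. We work modulo $\alpha$-equivalence and write
$(u/x)t$ for substitution. A \emph{proof} is a term together with a
typing derivation, built with the rules of Figure~\ref{figtyping}.

\begin{figure}[t]
\begin{gather*}
\frac{x:A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:A}{\Gamma\vdash t\plus u:A}\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash a\bullet t:A}\qquad
\frac{}{\Gamma\vdash a.\star:\top}\\[1ex]
\frac{\Gamma\vdash t:\top\quad\Gamma\vdash u:C}{\Gamma\vdash\delta_\top(t,u):C}\qquad
\frac{\Gamma\vdash t:\bot}{\Gamma\vdash\delta_\bot(t):C}\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\Rightarrow B}\qquad
\frac{\Gamma\vdash t:A\Rightarrow B\quad\Gamma\vdash u:A}{\Gamma\vdash t~u:B}\\[1ex]
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:B}{\Gamma\vdash\pair tu:A\wedge B}\qquad
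\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:B}{\Gamma\vdash[t,u]:A\odot B}\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash\inl(t):A\vee B}\qquad
\frac{\Gamma\vdash t:B}{\Gamma\vdash\inr(t):A\vee B}\\[1ex]
\frac{\Gamma\vdash t:A_1\circ A_2\quad\Gamma,x:A_i\vdash u:C}
     {\Gamma\vdash\delta^i_\circ(t,x.u):C}\quad\circ\in\{\wedge,\odot\}\\[1ex]
\frac{\Gamma\vdash t:A\circ B\quad\Gamma,x:A\vdash u:C\quad\Gamma,y:B\vdash v:C}
     {\Gamma\vdash\delta_\circ(t,x.u,y.v):C}\quad\circ\in\{\vee,\odot\}
\end{gather*}
\caption{The typing rules\label{figtyping}}
\end{figure}

\begin{definition}[Size and rank]
The \emph{size} of a proof is the number of nodes of its term, that is,
of occurrences of variables and constructors. Binding occurrences,
scalars, and propositions are not counted. The \emph{order} of a
proposition is given by $o(P)=o(\top)=o(\bot)=0$,
$o(A\Rightarrow B)=\max(o(A)+1,o(B))$, and $o(A\circ B)=\max(o(A),o(B))$
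for $\circ\in\{\wedge,\vee,\odot\}$. The \emph{rank} of a proof is the
largest order of the type of one of its bound variables, or $0$ if it
has none.
\end{definition}

\subsection{Proof reduction}

The \emph{blocking contexts} $\cB$ and the \emph{elimination contexts}
$\cE$ are
\begin{align*}
\cB={}&\square\plus\square\mid a\bullet\square\mid\delta_\top(t,\square)
 \mid\delta^i_\circ(t,x.\square)\mid\delta_\circ(t,x.\square,y.\square)\\
\cE={}&\delta_\top(\square,u)\mid\delta_\bot(\square)\mid\square~u
 \mid\delta^i_\circ(\square,x.u)\mid\delta_\circ(\square,x.u,y.v)
\end{align*}
A blocking context has $k\in\{1,2\}$ holes. We write
$\cB\{u_1,\dots,u_k\}$, or $\cB\{u_j\}_j$, for the term obtained by
filling them, and call the $u_j$ its \emph{branches}.

\begin{figure}[t]
Cuts (C)
\begin{align*}
\delta_\top(a.\star,t)&\lra a\bullet t &
(\lambda x.t)~u&\lra(u/x)t\\
\delta^i_\wedge(\pair{t_1}{t_2},x.v)&\lra(t_i/x)v &
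\delta^i_\odot([t_1,t_2],x.v)&\lra(t_i/x)v\\
\delta_\vee(\inl(t),x.v,y.w)&\lra(t/x)v &
\delta_\vee(\inr(u),x.v,y.w)&\lra(u/y)w\\
\delta_\odot([t,u],x.v,y.w)&\lra(t/x)v &
\delta_\odot([t,u],x.v,y.w)&\lra(u/y)w
\end{align*}
Commutations with eliminations (E)
\begin{align*}
\cE\{\cB\{u_j\}_j\}&\lra\cB\{\cE\{u_j\}\}_j &
\cE\{\delta_\bot(t)\}&\lra\delta_\bot(t)
\end{align*}
Commutations with introductions (I)
\begin{align*}
\cB\{a_j.\star\}_j&\lra b.\star\quad\text{for any }b\in\mathcal S &
\cB\{\lambda z.u_j\}_j&\lra\lambda z.\cB\{u_j\}_j\\
\cB\{\pair{u_j}{v_j}\}_j&\lra\pair{\cB\{u_j\}_j}{\cB\{v_j\}_j} &
\cB\{[u_j,v_j]\}_j&\lra[\cB\{u_j\}_j,\cB\{v_j\}_j]\\
\cB\{\inl(u_j)\}_j&\lra\inl(\cB\{u_j\}_j) &
\cB\{\inr(u_j)\}_j&\lra\inr(\cB\{u_j\}_j)
\end{align*}
Ultra-reduction (U)
\[
t\plus u\lra t\qquad t\plus u\lra u\qquad a\bullet t\lra t
\]
\caption{The reduction rules of the full system\label{figrules}}
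\end{figure}

The \emph{full system} consists of the rules of Figure~\ref{figrules},
applied anywhere in a term. The variables bound by $\cB$ are chosen not
free in $\cE$, and $z$ is chosen not to occur in $\cB$. The two cuts for
$\delta_\odot$ are the \emph{non-deterministic} rules. The liberal rule
for $\star$, and the rules (U), are included only to make the
termination theorem as strong as possible.

The \emph{original system}, that of \cite{DD23}, is the following
subsystem. It has the cuts and the \emph{scalar rules}
$a.\star\plus b.\star\lra(a+b).\star$ and
$a\bullet b.\star\lra(a\times b).\star$. Moreover, when $\cB$ is a sum or
a product, it has the rules (I) for $\lambda z.u$, $\pair uv$, and
$[u,v]$, and the first rule (E) for $\cE=\delta_\vee(\square,x.u,y.v)$.

\begin{proposition}[Subject reduction]
If $\Gamma\vdash t:A$ and $t\lra u$, then $\Gamma\vdash u:A$.
\end{proposition}

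\begin{proof}
Typing is preserved by weakening and substitution, by induction on
derivations. This gives the result for the cuts. For the other rules, it
suffices to note that the branches of $\cB\{u_j\}_j$ prove the same
proposition as the whole term, and that this proposition is arbitrary,
as is the conclusion of $\delta_\bot$.
\end{proof}

\subsection{Values}

We now build a model in which every term, typed or not, has a value.
Let $W=\{2,3,\dots\}\cup\{\infty\}$, with its usual order, sum, and
product.

\begin{definition}[Positions and values]
The set of \emph{positions} is the smallest set containing a symbol
$\varepsilon$ and such that, if $p$ is a position and $\varphi$ is a map
from a finite set of positions to $\{3,4,\dots\}$, then $1p$, $2p$, and
$\varphi p$ are positions. A \emph{value} is a map $d$ from positions to
$W$. Its \emph{weight} is $|d|=d(\varepsilon)$.
\end{definition}

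The set $D$ of values, ordered pointwise, is a complete lattice. Its
least element is the constant map $\two$. We identify each $\varphi$ with
the value obtained by extending it by $2$, and call such values
\emph{finite}. Every value is the directed supremum of the finite values
below it. A finite value that is below a directed supremum is below one
of its members. A function is \emph{continuous} if it is monotone and
preserves directed suprema.

The sum $d+e$ and the multiple $md$, for $m\in W$, are defined pointwise.
We also let
\[
(d.i)(p)=d(ip)\quad(i=1,2),\qquad
(d\at e)(p)=\sup\{d(\varphi p)\mid\varphi\text{ finite},\ \varphi\leq e\},
\]
and we let $d.0$ be the value equal to $|d|$ at $\varepsilon$ and to $2$
elsewhere. Finally, for $m\in W$, $d_1,d_2\in D$, and $F:D\to D$, we
define two values by their entries:
\[
\begin{array}{l|ccc}
 &\varepsilon&ip&\varphi p\\\hline
\vpair(m,d_1,d_2)&m&d_i(p)&2\\
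\vfun(m,F)&m&2&F(\varphi)(p)
\end{array}
\]

\begin{proposition}[Operations]
\label{operations}
\leavevmode
\begin{enumerate}
\item These operations are continuous, functions $F$ being ordered
pointwise.
\item We have $\vpair(m,d_1,d_2).i=d_i$ and, if $F$ is continuous,
$\vfun(m,F)\at e=F(e)$.
\item Let $\Phi$ be a composite of maps of the form $d\mapsto d.0$,
$d\mapsto d.1$, $d\mapsto d.2$, or $d\mapsto d\at e$. Then
$\Phi(\two)=\two$, $\Phi(d+d')\leq\Phi(d)+\Phi(d')$, and
$\Phi(md)\leq m\Phi(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item is checked position by position. For the second argument
of $@$, it follows from the property of finite values stated above. For
the second item,
$\vfun(m,F)\at e=\sup_{\varphi\leq e}F(\varphi)=F(e)$. The third is
immediate for each of the four maps, and is preserved by composition,
since these maps are monotone.
\end{proof}

\subsection{Weights}

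\begin{definition}[Interpretation]
\label{interpretation}
An environment $\rho$ maps variables to values. We define $\sem t_\rho$
as follows, where $|t|$ stands for the weight of $\sem t_\rho$, the
environment $\rho$ is left implicit, and a subscript $x:=d$ updates it.
\begin{align*}
\sem x&=\rho(x) &
\sem{a.\star}&=\two\\
\sem{t\plus u}&=2(\sem t+\sem u) &
\sem{a\bullet t}&=2\sem t\\
\sem{\inl(t)}&=\vpair(2+|t|,\sem t,\two) &
\sem{\inr(t)}&=\vpair(2+|t|,\two,\sem t)\\
\sem{\delta_\top(t,u)}&=|t|^2\sem u &
\sem{\delta_\bot(t)}&=|t|^2\,\two
\end{align*}
\begin{align*}
\sem{\pair tu}=\sem{[t,u]}&=\vpair(2+|t|+|u|,\sem t,\sem u)\\
\sem{\lambda x.t}&=\vfun(2+|t|_{x:=\two},\ d\mapsto\sem t_{x:=d})\\
\sem{t~u}&=|t|^2\,|u|\,(\sem t\at\sem u)\\
\sem{\delta^i_\circ(t,x.u)}&=|t|^2\,\sem u_{x:=\sem t.i}\\
\sem{\delta_\circ(t,x.u,y.v)}&=
 |t|^2\,(\sem u_{x:=\sem t.1}+\sem v_{y:=\sem t.2})
\end{align*}
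\end{definition}

By induction on $t$, the value $\sem t_\rho$ is continuous in $\rho$, it
depends only on the values of the free variables of $t$, and
$\sem{(u/x)t}_\rho=\sem t_{\rho,x:=\sem u_\rho}$. The next proposition is
read off the definition.

\begin{proposition}[Blocking and elimination contexts]
\label{shape}
\leavevmode
\begin{enumerate}
\item Given $\cB$ and $\rho$, there are $w\in W$ and environments
$\rho_j$ such that, for all terms $u_j$,
\[\sem{\cB\{u_j\}_j}_\rho=w\sum_j\sem{u_j}_{\rho_j}.\]
The environment $\rho_j$ is $\rho$ updated on the variable bound in the
$j$-th hole, if any. The number $w$ and the updates depend only on the
values of the free variables of $\cB$.
\item Given $\cE$ and $\rho$, there is a monotone $G:D\to D$, depending
only on the values of the free variables of $\cE$, such that, for all
$t$, $\sem{\cE\{t\}}_\rho=|d|^2G(d)$, where $d=\sem t_\rho$.
\end{enumerate}
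\end{proposition}

We write $d\succ e$ when $d\geq e$ and $|d|\geq|e|+1$, with
$\infty+1=\infty$. Note that $d\geq 2e$ implies $d\succ e$.

\begin{proposition}[Decrease]
\label{decrease}
If $t\lra t'$ in the full system, then $\sem t_\rho\succ\sem{t'}_\rho$
for all $\rho$.
\end{proposition}

\begin{proof}
We first consider a reduction at the root.
\begin{itemize}
\item Rules (C). We have
$\sem{\delta_\top(a.\star,u)}=4\sem u=2\sem{a\bullet u}$. For the other
cuts, by Proposition~\ref{operations}(2) and the substitution property,
the value of the redex is at least $m^2$ times that of the reduct, where
$m\geq2$ is the weight of the major premise.

\item Rules (U). The value of the redex is at least twice that of the
reduct.

\item Rules (E). With the notation of Proposition~\ref{shape}, let
$d_j=\sem{u_j}_{\rho_j}$ and $d=w\sum_jd_j$, so that $d_j\leq d$. The
variables bound by $\cB$ are not free in $\cE$, so the same $G$ serves
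for $\rho$ and for each $\rho_j$. Hence
\[
\sem{\cB\{\cE\{u_j\}\}_j}=w\sum_j|d_j|^2G(d_j)
 \leq w\Big(\sum_j|d_j|\Big)^2G(d),
\]
whereas $\sem{\cE\{\cB\{u_j\}_j\}}=w^2(\sum_j|d_j|)^2G(d)$, which is at
least twice as large. For the second rule, $d=\sem{\delta_\bot(u)}$ is a
constant map, so $|d|^2G(d)\geq|d|^2\,\two\geq2d$.

\item Rules (I). The weight of an introduction is $2$ plus the sum of
the weights of its arguments, the bound variable of an abstraction being
sent to $\two$. Let $s_j$ be this sum for the $j$-th branch, in the
environment $\rho_j$. The redex has weight $w\sum_j(2+s_j)$, and the
reduct has weight $2+w\sum_js_j$. As $w\geq 2$, the first exceeds the
second by at least $2$.

Now take a position other than $\varepsilon$. Either the introduction
puts $2$ there, and there is nothing to prove, or it puts there an entry
of one of its arguments, and both sides are equal. For instance, in the
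case of $\lambda$, both are equal to
$w\sum_j\sem{u_j}_{\rho_j,z:=\varphi}(p)$ at $\varphi p$. Here, as for
the weights, we use that $z$ does not occur in $\cB$.
\end{itemize}
It remains to see that the property ``$\sem t_\rho\succ\sem{t'}_\rho$
for all $\rho$'' is preserved by each constructor. The inequality
between values is preserved by monotonicity. As for the weight, it is
$2+\cdots+|t|+\cdots$ when $t$ is an argument of an introduction,
$w(\cdots+|t|+\cdots)$ when $t$ is a branch, $|t|^2|G(\sem t)|$ when $t$
is a major premise, and $|u|^2\,|t|\,|\sem u\at\sem t|$ when $t$ is the
argument in $u~t$, each time in a suitable environment. In all four
cases, it decreases by at least $1$ when $t$ is replaced with $t'$.
\end{proof}

\begin{corollary}[Length of reduction]
\label{length}
If $\sem t_\rho$ has a finite weight for some $\rho$, then $t$ strongly
terminates, and this weight bounds the length of its reductions.
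\end{corollary}

\section{Quantifying termination}
\label{secquantifying}

\subsection{Expressions}

To estimate weights, we give a typed syntax to the operations on values.

\begin{definition}[Expressions]
Expressions are given by
\[
e=x\mid\two\mid e+e\mid m*e\mid e.0\mid e.1\mid e.2\mid e\at e
 \mid\vpair(m,e,e)\mid\vfun(m,x.e)
\]
and are typed by propositions. Here $m$ is an expression of type $\top$.
Each variable has a fixed type, and $\two$ can be given any type. The
expressions $e+e'$ and $m*e$ have the type of $e$, which is also that of
$e'$. The expression $e.0$ has type $\top$, whatever the type of $e$.
The constructs $\vpair$ and $e.i$ ($i=1,2$) are typed as pairing and
projections, for any of the connectives $\wedge$, $\vee$, and $\odot$.
The constructs $\vfun$ and $@$ are typed as abstraction and application.
\end{definition}

In an environment, an expression denotes a value in the evident way:
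$m$ stands for its weight, and $*$ for multiplication. We write
$e\leq e'$ if the inequality holds in all environments. The order of an
expression is that of its type.

\begin{definition}[Two measures]
Let $\ell(e)$ be the number of occurrences of variables and of $\two$ in
$e$. Let $\mu(x)=\mu(\two)=1$ and $\mu(e\at a)=\mu(e)(\mu(a)+1)$. For the
other expressions, let $\mu(e)$ be the sum of the $\mu(e')$ over the
immediate subexpressions $e'$ of $e$.
\end{definition}

By induction, $\ell(e)\leq\mu(e)\leq2^{\ell(e)-1}$. Indeed, for
$p,q\geq1$, both $2^{p-1}+2^{q-1}$ and $2^{p-1}(2^{q-1}+1)$ are at most
$2^{p+q-1}$.

The interpretation of a proof mentions its subterms several times, so
the corresponding expression has an exponential size. The point of the
measure $\mu$ is that this exponential can be merged with the one due to
the first round of substitutions.

\begin{proposition}[Translation]
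\label{translation}
For every proof $t$ of size $n$ and rank at most $r$, there is an
expression $\hat t$ of the same type, denoting $\sem t$, whose bound
variables have order at most $r$, and such that $\mu(\hat t)\leq4^{n-1}$.
\end{proposition}

\begin{proof}
We transcribe Definition~\ref{interpretation}. Below, $\hat t^{\,2}*e$
abbreviates $\hat t.0*(\hat t.0*e)$, and $T$, $U$, and $V$ are the
measures $\mu$ of $\hat t$, $\hat u$, and $\hat v$.
\[
\begin{array}{l|l|l}
\text{proof}&\text{expression}&\mu\\\hline
x,\quad a.\star&x,\quad\two&1\\
a\bullet t&\two*\hat t&1+T\\
t\plus u&\two*(\hat t+\hat u)&1+T+U\\
\lambda x.t&\vfun(\two+((\two/x)\hat t).0,\ x.\hat t)&1+2T\\
\inl(t)&\vpair(\two+\hat t.0,\hat t,\two)&2+2T\\
\inr(t)&\vpair(\two+\hat t.0,\two,\hat t)&2+2T\\
\pair tu,\quad[t,u]&\vpair(\two+\hat t.0+\hat u.0,\hat t,\hat u)&1+2T+2U\\
\delta_\bot(t)&\hat t^{\,2}*\two&2T+1\\
\delta_\top(t,u)&\hat t^{\,2}*\hat u&2T+U\\
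t~u&\hat t^{\,2}*(\hat u.0*(\hat t\at\hat u))&2T+U+T(U+1)\\
\delta^i_\circ(t,x.u)&\hat t^{\,2}*(\vfun(\two,x.\hat u)\at(\hat t.i))
 &2T+(1+U)(T+1)\\
\delta_\circ(t,x.u,y.v)&
\hat t^{\,2}*(\vfun(\two,x.\hat u)\at(\hat t.1)+\vfun(\two,y.\hat v)\at(\hat t.2))
 &2T+(2+U+V)(T+1)
\end{array}
\]
The types of the bound variables are unchanged. For a constructor with
$h$ arguments, the last column is at most $4^h$ times the product of the
measures of these arguments. As a term of size $n$ has $n-1$ edges, we
get $\mu(\hat t)\leq4^{n-1}$.
\end{proof}

\subsection{Lowering the order}

An expression is \emph{$k$-simple} if all its bound variables have order
less than $k$. A \emph{stack} $s$ is a finite sequence of items $.0$,
$.1$, $.2$, and $\at a$, where the expressions $a$ are its
\emph{arguments}. We write $e\,s$ for the result of applying these items
to $e$, from left to right. We let $\|s\|$ be the product of the numbers
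$\ell(a)+1$ over the arguments $a$ of $s$.

\begin{proposition}[Lowering the order]
\label{lowering}
Let $k\geq0$. Assume that all the variables of $e$, free or bound, have
order at most $k$, that $e\,s$ is well typed and has order at most $k$,
and that every argument of $s$ of order at most $k$ is $k$-simple. Then
there is a $k$-simple expression $N(e,s)$, with the type of $e\,s$ and
with no new free variable, such that
\[
e\,s\leq N(e,s)\qquad\text{and}\qquad\ell(N(e,s))\leq\mu(e)\,\|s\|.
\]
\end{proposition}

\begin{proof}
By induction on $e$, for all $s$. We write $N(e)$ when the stack is
empty. In particular, $N(m)$ is defined for each subexpression $m$ of
type $\top$. We use Proposition~\ref{operations} throughout.
\begin{itemize}
\item If $e=x$, we take $x\,s$. As $x$ has order at most $k$, the
arguments of $s$ have order less than $k$, so they are $k$-simple. And
$\ell(x\,s)=1+\sum_a\ell(a)\leq\|s\|$.

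\item If $e=\two$, we take $\two$.

\item If $e=e_1+e_2$, we take $N(e_1,s)+N(e_2,s)$. If $e=m*e_1$, we take
$N(m)*N(e_1,s)$. The first inequality follows from
Proposition~\ref{operations}(3), and the second from the additivity of
$\mu$.

\item If $e=e_1.i$, with $i\in\{0,1,2\}$, we take $N(e_1,.i\,s)$.

\item If $e=e_1\at a$, we let $a'=N(a)$ if $a$ has order at most $k$, and
$a'=a$ otherwise. In both cases, $a\leq a'$ and $\ell(a')\leq\mu(a)$. We
take $N(e_1,\at a'\,s)$. Its measure $\ell$ is at most
$\mu(e_1)(\mu(a)+1)\|s\|=\mu(e)\|s\|$.

\item Let $e=\vpair(m,e_1,e_2)$. If $s$ is empty, then $e_1$ and $e_2$
have order at most $k$, and we take $\vpair(N(m),N(e_1),N(e_2))$. If
$s=.i\,s'$, with $i\in\{1,2\}$, we take $N(e_i,s')$. If $s=.0\,s'$, we
take $N(m,s')$, which is correct as $e.0=m.0\leq m$.

\item Let $e=\vfun(m,x.e_1)$. If $s$ is empty, then $e$ has order at most
$k$, so $x$ has order less than $k$ and $e_1$ has order at most $k$. We
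take $\vfun(N(m),x.N(e_1))$. If $s=.0\,s'$, we take $N(m,s')$ again.

If $s=\at a\,s'$, we choose $x$ not free in $s$ and take
$(a/x)N(e_1,s')$. The argument $a$ has the type of $x$, so it has order
at most $k$, and it is $k$-simple. Thus the result is $k$-simple. We have
$e\,s=(a/x)(e_1\,s')\leq(a/x)N(e_1,s')$, and the measure $\ell$ of the
result is at most $\ell(a)\,\mu(e_1)\|s'\|\leq\mu(e)\|s\|$.
\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[Weight of an expression]
\label{weight}
A closed expression $e$ whose bound variables have order at most $r$ has
weight at most $2_{r+1}(\mu(e))$.
\end{proposition}

\begin{proof}
Let $e_{r+1}=e.0$, which has type $\top$, and has the same weight and
the same measure $\mu$ as $e$. For $k=r,\dots,0$, let $e_k$ be obtained
by applying Proposition~\ref{lowering}, with this $k$, to $e_{k+1}$ and
the empty stack. This is possible since $e_{k+1}$ is closed and
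$(k+1)$-simple. We have $\ell(e_r)\leq\mu(e)$ and
$\ell(e_k)\leq\mu(e_{k+1})\leq2^{\ell(e_{k+1})}$. Hence
$\ell(e_0)\leq2_r(\mu(e))$, and $e.0\leq e_0$.

The expression $e_0$ is closed and $0$-simple, so it contains no
variable and no $\vfun$. All the entries of such an expression are at
most $2^{\ell(e_0)}$, by induction. Indeed, $2^p+2^q\leq2^p2^q$ for
$p,q\geq1$, and an upper bound on the entries of $d$ is also one for the
entries of $d.i$ and of $d\at d'$.
\end{proof}

\begin{corollary}[Termination]
\label{upper}
In the full system, every reduction issued from a proof of size $n$ and
rank at most $r$ has length at most $2_{r+2}(2n)$.
\end{corollary}

\begin{proof}
Replace the free variables of $\hat t$ with $\two$. This does not change
$\mu(\hat t)$, which is at most $2^{2n}$ by
Proposition~\ref{translation}. We conclude with Proposition~\ref{weight}
and Corollary~\ref{length}.
\end{proof}

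\subsection{Long reductions}

The extra exponential comes from a function that squares the number of
leaves of a tree, whereas the usual examples only double it.

\begin{proposition}[Long reductions]
\label{lower}
For all $r,m\geq0$, there is a closed proof of rank at most $r$ and size
at most $8(m+r+2)$ that has, in the original system, a reduction of
length at least $2_{r+2}(m)$.

There is also such a proof, with one free variable, that contains no
$\odot$, $\plus$, or $\bullet$, and whose reduction uses only the cuts
for $\Rightarrow$ and $\vee$ and the commutation (E) of $\delta_\vee$
with $\delta_\vee$.
\end{proposition}

\begin{proof}
Let $T_0=\top\vee\top$ and $T_{k+1}=T_k\Rightarrow T_k$, so that $T_k$ has
order $k$. Let $\cB=\square\plus\square$ for the first statement, and
$\cB=\delta_\vee(z,y.\square,y.\square)$, with $z:T_0$, for the second.
Fix a scalar $a$. A \emph{tree} is either the \emph{leaf} $\inl(a.\star)$
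or $\cB\{\tau_1,\tau_2\}$, where $\tau_1$ and $\tau_2$ are trees. We
define a proof $g_k$ of $T_k$ by
\[
g_0=\cB\{\inl(a.\star),\inl(a.\star)\},\qquad
g_1=\lambda x.\delta_\vee(x,y.x,y.x),\qquad
g_k=\lambda f.\lambda x.f~(f~x)\quad(k\geq2).
\]
If $\tau$ is a tree with $N$ leaves, then
$g_1~\tau\lra\delta_\vee(\tau,y.\tau,y.\tau)$. We push this $\delta_\vee$
to the leaves of its major premise with (E), and reduce the $N$ cuts so
created. Each leaf is replaced with $\tau$. Thus $g_1~\tau$ reduces, in
at least $N$ steps, to a tree with $N^2$ leaves.

Write $f^m(u)$ for $f~(\cdots(f~u)\cdots)$, with $m$ copies of $f$. For
$k\geq1$ and all $u$, an induction on $m$ gives
$g_{k+1}^m(g_k)~u\lra^*g_k^{2^m}(u)$. Using this $r$ times, we get
\[
t\ =\ g_1~\big(g_{r+1}^m(g_r)~g_{r-1}\cdots g_0\big)
\ \lra^*\ g_1~\big(g_1^{2_r(m)}(g_0)\big).
\]
The argument reduces to a tree with $2^{2^{2_r(m)}}=2_{r+2}(m)$ leaves,
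and the last application of $g_1$ then takes at least as many steps. The
proof $t$ has rank at most $r$. It consists of $m+r+2$ terms $g_k$, each
of size at most $7$, and $m+r+1$ applications.
\end{proof}

Corollary~\ref{upper}, and Proposition~\ref{lower} with
$m=\lfloor n/8\rfloor-r-2$, give the main theorem.

\begin{theorem}[Length of the longest reduction]
\label{main}
Let $L(r,n)$ be the supremum of the lengths of the reductions issued
from proofs of size at most $n$ and rank at most $r$. For all $r\geq0$
and $n\geq8r+16$,
\[
2_{r+2}(\lfloor n/8\rfloor-r-2)\leq L(r,n)\leq2_{r+2}(2n).
\]
This holds for every system between the original system and the full
one. It also holds for the fragment without $\odot$, $\plus$, and
$\bullet$, with the cuts for $\Rightarrow$, $\wedge$, and $\vee$ and the
commutations (E).
\end{theorem}

\begin{remark}
The upper bound also holds for the in-left-right-$+$-calculus
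\cite[Section 2]{DD25}. This calculus has an introduction $\inlr(t,u)$
for the disjunction, which we interpret as $\pair tu$. Its cuts
$\delta_\top(\star,t)\lra t$ and
$\delta_\vee(\inlr(t,u),x.v,y.w)\lra(t/x)v\plus(u/y)w$ at least halve the
value. Its other new rules merge a sum of two introductions of the
disjunction into a single one, componentwise. If $s$ is the sum of the
weights of their arguments, the weight goes from $8+2s$ to at most
$2+2s$, and no entry increases.
\end{remark}

\section{Subformula property and confluence}
\label{secsub}

\subsection{The mixed system}

As example~\eqref{clash} shows, the full system is far from being
confluent. We now select a part of it, extending to all blocking
contexts the policy that \cite{DD23} adopts for sums and products. We
write $\delta^C_\bot(t)$ to display the proposition $C$ that is proved.
The \emph{expansions} are the rules
\begin{align*}
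\delta_\bot^{A\Rightarrow B}(t)&\lra\lambda z.\delta_\bot^B(t) &
\delta_\bot^{A\wedge B}(t)&\lra\pair{\delta_\bot^A(t)}{\delta_\bot^B(t)}\\
\delta_\bot^{A\vee B}(t)&\lra\inl(\delta_\bot^A(t)) &
\delta_\bot^{A\odot B}(t)&\lra[\delta_\bot^A(t),\delta_\bot^B(t)]
\end{align*}
where $z$ is fresh. They preserve typing. They were left out of the full
system because their number depends on the size of the propositions.

\begin{definition}[Mixed system]
The \emph{mixed system} has the cuts, the scalar rules, and the
expansions. Moreover, for every blocking context $\cB$, it has the rules
(I) for $\lambda z.u$, $\pair uv$, and $[u,v]$, and the first rule (E)
for $\cE=\delta_\vee(\square,x.u,y.v)$.
\end{definition}

It contains the original system, and it terminates by the next
proposition.

\begin{proposition}[Termination with expansions]
\label{expansions}
Proofs strongly terminate in the full system extended with the
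expansions.
\end{proposition}

\begin{proof}
Let $\size(C)$ be the number of symbols of $C$, and let $K$ bound the
size of the propositions occurring in the given proof. Reduction only
creates subformulas of these, so $K$ is also a bound for all reducts. We
change one clause of Definition~\ref{interpretation}, and let
$\sem{\delta^C_\bot(t)}$ be the constant map $c\,\size(C)$, where
$c=2K|t|^2$.

Proposition~\ref{shape} still holds, so in Proposition~\ref{decrease}
only the second rule (E) needs a new argument. The entries of its redex
are at least $2c^2$, and those of its reduct at most $cK\leq c^2$. For an
expansion of $\delta^C_\bot(t)$, all the entries of the reduct are at
most $2+c(\size(C)-1)$, and $c\geq8$. So it is decreasing too.

Finally, in the translation of $\delta^C_\bot(t)$, we replace $\two$ with
a sum of $K\size(C)$ copies of $\two$. By Proposition~\ref{weight}, the
weight of the proof is finite when its free variables are sent to $\two$.
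\end{proof}

\subsection{Confluence}

\begin{theorem}[Confluence]
\label{confluence}
The mixed system without the two non-deterministic rules is confluent on
proofs.
\end{theorem}

\begin{proof}
With one copy of each constructor for each of its typings, this is a
higher-order pattern rewrite system. Such a system is locally confluent
when its critical pairs are joinable \cite{MayrNipkow}. By
Proposition~\ref{expansions} and Newman's lemma, it suffices to join the
critical pairs.

Call \emph{major} a step $\cB\{u_j\}_j\lra t'$ at the root that is a cut,
or a commutation (E) in which the outer $\delta_\vee$ is $\cB$. Such a
step depends only on the major premise of $\cB$, and it has the form
\[
\cB\{u_j\}_j\lra\cK\{\sigma_lu_{j_l}\}_l .
\]
Here $\cK$ is a single hole or is made of nested blocking contexts, and
each $\sigma_l$ is the identity or substitutes a term for a variable
bound by $\cB$. Neither $\cK$, nor the $\sigma_l$, nor the $j_l$ depend
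on the branches. For instance, $\cK=a\bullet\square$ for the cut on
$\top$, and $\cK=\cB'\{\delta_\vee(s_i,x.\square,y.\square)\}_i$ when the
major premise is $\cB'\{s_i\}_i$.

No introduction is a redex at its root, and $\delta_\bot$ occurs in no
left-hand side other than those of the expansions. Moreover, a proof of a
disjunction is not a redex for a scalar rule, nor for a rule (I) of the
mixed system. So each critical pair is formed by a major step on some
$\cB\{u_j\}_j$ and by one of the two following steps.
\begin{itemize}
\item A rule (I) on the same term. Suppose that $u_j=\lambda z.v_j$. One
reduct is $\lambda z.\cB\{v_j\}_j$, which reduces by a major step to
$\lambda z.\cK\{\sigma_lv_{j_l}\}_l$. The other is
$\cK\{\lambda z.\sigma_lv_{j_l}\}_l$, which reduces to the same proof by
one rule (I) for each blocking context of $\cK$. Pairs and superpositions
are handled in the same way, with one major step in each component.

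\item A rule (E) on $\cE\{\cB\{u_j\}_j\}$, where
$\cE=\delta_\vee(\square,x.u,y.v)$. One reduct is $\cB\{\cE\{u_j\}\}_j$,
which reduces by a major step to $\cK\{\cE\{\sigma_lu_{j_l}\}\}_l$. The
other is $\cE\{\cK\{\sigma_lu_{j_l}\}_l\}$, which reduces to the same
proof by one rule (E) for each blocking context of $\cK$.
\qedhere
\end{itemize}
\end{proof}

In \cite{DD23}, a vector is a closed proof built from the $a.\star$ with
$[\cdot,\cdot]$. Such a proof is irreducible in the mixed system. Hence,
if a proof without $\delta_\odot$ reduces to a vector in the original
system, then every maximal reduction of this proof in the mixed system
ends with the same vector. We make no such claim in the presence of
measurement: commuting $\delta_\odot$ with a pair duplicates a
non-deterministic choice.

\subsection{Subformula property}

Let $\Sub(\Gamma)$ be the set of the subformulas of the propositions of
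$\Gamma$. A proof of $A$ in the context $\Gamma$ has the \emph{subformula
property} if all its propositions are in $\Sub(\Gamma,A)$.

\begin{theorem}[Subformula property]
\label{subformula}
Let $t$ be a proof of $A$ in the context $\Gamma$.
\begin{enumerate}
\item If $t$ is irreducible for the rules (C) and (E), then it has the
subformula property.
\item If $t$ is irreducible in the mixed system, then all its
propositions are in $\Sub(\Gamma,A,\top)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements follow, by induction on $t$ and inspection of
Figure~\ref{figtyping}, from this claim.
\begin{itemize}
\item[(a)] If $t$ is an elimination, other than $\delta_\top$ in the
second case, then its major premise proves an element of $\Sub(\Gamma)$.
\end{itemize}
In the first case, the major premise is not an introduction, by (C), and
is of neither of the forms $\cB\{u_j\}_j$ and $\delta_\bot(u)$, by (E).
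So it is a variable or an application, and (a) follows by induction.

In the second case, we prove (a) by induction on $t$, together with a
second claim.
\begin{itemize}
\item[(b)] If $A\notin\Sub(\Gamma)$, and $A$ is $\bot$ or has main
connective $\Rightarrow$, $\wedge$, or $\odot$, then $t$ is an
introduction.
\end{itemize}
For (a), the major premise $s$ is not an introduction. If it does not
prove a disjunction, we apply (b) to $s$. If it does, then $s$ is neither
$\cB\{u_j\}_j$ nor $\delta_\bot(u)$, as $t$ is irreducible. So $s$ is a
variable, or an application to which we apply (a).

For (b), the proof $t$ is not a variable and, by (a), not an
application. It is not $\delta^A_\bot(u)$, since either this proof would
expand, or we would have $A=\bot\in\Sub(\Gamma)$, by (a). Suppose that
$t=\cB\{u_j\}_j$. By (a), the hypotheses discharged by $\cB$ are in
$\Sub(\Gamma)$. So, by induction, all the $u_j$ are introductions. Then
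$A\neq\bot$ and a rule (I) applies, which is a contradiction.
\end{proof}

The exception made for $\top$, the type of scalars, cannot be avoided by
a better choice of rules. Consider the context $x:P\vee P,\ y:Q$ and the
proof
\[t_0=\delta_\top(\delta_\vee(x,z.1.\star,z.1.\star),y)\]
of $Q$ in this context.

\begin{proposition}[The exception is necessary]
\label{necessary}
Let $\mathcal S$ be a field of characteristic $0$. Let $\equiv$ be an
equivalence relation on proofs that contains the deterministic
reductions of the original system, and is stable under substitution of
propositions for constants and of proofs for variables. Assume that it
relates no two distinct closed proofs of $\top\vee\top$ that are
irreducible in the original system. Then $t_0$ is not equivalent to any
proof, of the same sequent, with the subformula property.
\end{proposition}

\begin{proof}
Suppose that $t_0\equiv t'$, where $t'$ has the subformula property.
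Then $t'$ contains neither $\delta_\top$ nor $\delta_\odot$. Let $m$ be a
positive integer that is not a scalar of $t'$. Substitute $\top$ for $P$,
$\top\vee\top$ for $Q$, $\inl(1.\star)$ for $y$, and a sum of $m$ copies
of $\inl(1.\star)$ for $x$. The instance of $t_0$ reduces to the
irreducible proof $m\bullet\inl(1.\star)$. Among the original rules, only
the cut on $\top$ creates a product with a new scalar. So the
irreducible form of the instance of $t'$ contains no product by $m$.
This is a contradiction.
\end{proof}

By Theorem~\ref{confluence}, convertibility in the deterministic part of
the mixed system satisfies these hypotheses.

\section{Second-order quantifiers}
\label{secsecond}

\subsection{The universal quantifier}

We now regard the propositional constants as variables $X$, and add the
propositions $\forall X.A$. As usual, $\Lambda X.t$ proves $\forall X.A$
if $t$ proves $A$ and $X$ is not free in the context, and $t~B$ proves
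$(B/X)A$ if $t$ proves $\forall X.A$. We add to the full system the cut
$(\Lambda X.t)~B\lra(B/X)t$, the elimination contexts $\square~B$, and the
rule $\cB\{\Lambda X.u_j\}_j\lra\Lambda X.\cB\{u_j\}_j$, where $X$ is not
free in $\cB$.

\begin{theorem}[Termination at second order]
\label{second}
All the proofs of this system strongly terminate.
\end{theorem}

\begin{proof}
Let $t^\circ$ be the untyped term obtained by replacing $\Lambda X.u$
with $\lambda z.u$, where $z$ is fresh, and $u~B$ with $u~(a.\star)$, for
a fixed scalar $a$. If $t\lra u$, then $t^\circ\lra u^\circ$. By
Corollary~\ref{length}, it suffices to show that $t^\circ$ has a finite
weight. We use Girard's method of candidates \cite{Girard}, on values.

Let $D_0$ be the set of the values of finite weight. A \emph{candidate}
is a non-empty, downward closed subset of $D_0$ that is closed under
sums. It contains $\two$, and it is closed under finite multiples. Given
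a map $\xi$ from propositional variables to candidates, we let
$R_\xi(X)=\xi(X)$, $R_\xi(\top)=R_\xi(\bot)=D_0$, and
\begin{align*}
R_\xi(A_1\circ A_2)&=\{d\in D_0\mid d.1\in R_\xi(A_1)\text{ and }
  d.2\in R_\xi(A_2)\}\qquad\text{for }\circ\in\{\wedge,\vee,\odot\}\\
R_\xi(A\Rightarrow B)&=\{d\in D_0\mid d\at e\in R_\xi(B)
  \text{ for all }e\in R_\xi(A)\}\\
R_\xi(\forall X.A)&=\{d\in D_0\mid d\at\two\in R_{\xi,X:=\mathcal C}(A)
  \text{ for all candidates }\mathcal C\}
\end{align*}
These sets are candidates, by Proposition~\ref{operations}(3), and we
have $R_\xi((B/X)A)=R_{\xi,X:=R_\xi(B)}(A)$.

We prove, by induction on the derivation of $\Gamma\vdash t:A$, that if
$\rho(x)\in R_\xi(B)$ for all $x:B$ in $\Gamma$, then
$\sem{t^\circ}_\rho\in R_\xi(A)$. The case of a variable is immediate. For
an introduction, the weight is finite by the induction hypothesis, since
every candidate contains $\two$. The other conditions follow from the
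induction hypothesis and Proposition~\ref{operations}(2). In the case of
$\Lambda X.u$, we use that $X$ is not free in $\Gamma$, so that the
assumption on $\rho$ holds whatever candidate is assigned to $X$. For a
sum, a product, or an elimination, the induction hypothesis shows that
the value is a finite multiple of an element of $R_\xi(A)$, or of a sum
of two such elements.

Taking $\rho(x)=\two$ for all $x$ concludes the proof.
\end{proof}

\subsection{The existential quantifier}

Let us add $\exists X.A$, with the introduction $\pack(B,t)$, where $t$
proves $(B/X)A$, the usual elimination $\delta_\exists(t,Xx.u)$, and the
cut $\delta_\exists(\pack(B,t),Xx.u)\lra(t/x)(B/X)u$. The corresponding
instance of (I) is
\begin{equation}
\label{packrule}
\pack(B,t)\plus\pack(B,u)\lra\pack(B,t\plus u).
\end{equation}
This rule tests the equality of two propositions. Such a test is known to
break termination, as with Girard's operator $J$ and its variants
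\cite{Girard,HarperMitchell}, and we can adapt this idea.

\begin{proposition}[Non-termination]
With rule~\eqref{packrule}, some closed proof has an infinite reduction,
that does not use the rules (U).
\end{proposition}

\begin{proof}
Let $U=\forall X.(X\Rightarrow X)$ and $I=\Lambda X.\lambda x.x$. In the
context $x:X$, the terms
\[
p=\pack(X,\pair{x}{\lambda y.x})\qquad\text{and}\qquad
q=\pack(U,\pair{I}{\lambda y.(\lambda w.x)~(y~U~y)})
\]
are proofs of $\exists Z.(Z\wedge(Z\Rightarrow X))$. So
\[
\Delta=\Lambda X.\lambda x.\delta_\exists\big(p\plus q,\
 Zz.\delta^1_\wedge(z,v.\delta^2_\wedge(z,f.f~v))\big)
\]
is a closed proof of $U$. Let $b$ be a closed proof of $U$. In
$\Delta~U~b$, after two cuts, the two witnesses are equal. By
\eqref{packrule} and (I), the sum then reduces to
\[
\pack\big(U,\pair{b\plus I}{\lambda y.(b\plus(\lambda w.b)~(y~U~y))}\big).
\]
Thus $\Delta~U~b\lra^+b\plus(\lambda w.b)~((b\plus I)~U~(b\plus I))$.

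Let $\Delta_0=\Delta$ and $\Delta_{j+1}=\Delta_j\plus I$. By (E), the
proof $\Delta_j~U~\Delta_j$ reduces to a proof containing
$\Delta~U~\Delta_j$, hence, in at least one step, to a proof containing
$\Delta_{j+1}~U~\Delta_{j+1}$. So $\Delta~U~\Delta$ has an infinite
reduction.
\end{proof}

\section{Conclusion}

The $\odot$-calculus terminates whichever way its commuting cuts are
reduced, and its longest reductions have length $2_{r+2}(\Theta(n))$ for
each rank $r$. A suitable choice of commutations keeps the deterministic
rules confluent and gives the subformula property, up to the type of
scalars, an exception that cannot be removed.

Some questions remain. We have determined the height of the tower, but
the constant at its top is only located between $1/8$ and $2$.

Next, our rules (I) require all the branches to end with the same
introduction. The last section of \cite{DD25} also commutes
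$\delta_\vee$ with branches ending with different introductions of the
disjunction, and leaves termination open. We do not settle that
question.

Finally, we have not treated the second-order existential quantifier
when its introduction is not allowed to commute. Nor have we looked for
commutations that preserve the probabilities of quantum measurements.

\end{document}
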